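# Goodwillie calculus without differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwillie's delooping theorem and his classification of homogeneous functors are known for targets in which sequential colimits commute with all finite limits. We prove that, for a pointed presentable target, it suffices that filtered colimits commute with binary products. This covers pointed objects in every Bousfield localization of spaces, and we extend the Biedermann–Röndigs Quillen equivalence to such targets. More generally, we characterize the pointed presentable targets for which $n$-excisive approximation of reduced functors and filtered colimits of reduced $n$-excisive functors are left exact. Finally, we construct a presentable target for which delooping and classification fail.

## 1. Introduction

Throughout, $\mathcal C$ is a small pointed ∞-category with finite colimits, $\mathcal D$ is a pointed ∞-category with finite limits, and $n\ge1$. We write $\mathrm{Fun}_*(\mathcal C,\mathcal D)$ for the reduced functors, $\mathrm{Exc}^n_*$ for the reduced $n$-excisive functors, and $\mathrm{SymLin}^n$ for the symmetric multilinear functors of $n$ variables.

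The symbol $P_n$ denotes the left adjoint to the inclusion of the $n$-excisive functors. We put $D_nF=\mathrm{fib}(P_nF\to P_{n-1}F)$. The category $\mathrm{Homog}^n\subset \mathrm{Exc}^n_*$ of $n$-homogeneous functors is the kernel of $P_{n-1}$. A functor is *finitary* if it preserves filtered colimits.

### 1.1 Previous results

For spaces and spectra, Goodwillie [G] proved that $P_nF\to P_{n-1}F$ is a principal fibration for reduced $F$. He also proved that the following square, in which $\mathrm{cr}_n$ is the cross effect, induces equivalences of homotopy categories:

$$
\begin{array}{ccc}
\mathrm{Homog}^n(\mathcal C,\mathrm{Sp}\,\mathcal D)&\xrightarrow{\ \mathrm{cr}_n\ }&\mathrm{SymLin}^n(\mathcal C,\mathrm{Sp}\,\mathcal D)\\
{\scriptstyle\Omega^\infty}\downarrow&&\downarrow{\scriptstyle\Omega^\infty}\\
\mathrm{Homog}^n(\mathcal C,\mathcal D)&\xrightarrow{\ \mathrm{cr}_n\ }&\mathrm{SymLin}^n(\mathcal C,\mathcal D).
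\end{array}\tag{$*$}
$$

The main theorem of Biedermann and Röndigs [BR, §6.3] lifts $(*)$ to Quillen equivalences. Their target is a right proper model category in which filtered colimits preserve weak equivalences, pullbacks, and fibrations with fibrant codomain.

To my knowledge, the most general classification theorem is Lurie's [HA, §6.1]. It requires $\mathcal D$ to be *differentiable*: sequential colimits exist and commute with finite limits. The chain and product rules of Blans and Blom [BB1, BB2] and the compactly generated framework of [ABFJ2] stay within this hypothesis.

Pereira [P] constructed $P_n$ without differentiability, by iterating Goodwillie's $T_n$ transfinitely. He had to restore the hypothesis for delooping, noting that "it is rather unclear how to generalize Goodwillie's proof" to the transfinite construction [P, §1]. The difficulty is that this construction passes through colimits which are not left exact.

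In the different setting of Weiss's orthogonal calculus, Taggart [T] classified homogeneous functors with values in localizations of spaces.

### 1.2 New results

Call $\mathcal D$ *admissible* if there is an infinite regular cardinal $\kappa$ such that $\mathcal D$ has colimits indexed by all limit ordinals $\le\kappa$, and $\kappa$-indexed colimits commute with finite limits. Differentiable categories are admissible, and so are all presentable ones.

**Theorem A.** *Let $\mathcal D$ be admissible. Suppose that sequential colimits commute with binary products in $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$. Then:*

1. *$P_{n-1}$ is left exact on $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$. For reduced $F$ there is a natural fibre sequence $P_nF\to P_{n-1}F\to R_nF$ in which $R_nF$ is $n$-homogeneous.*
2. *The four functors in $(*)$ are defined and are equivalences.*
3. *The functor $\mathrm{cr}_n\colon\mathrm{Exc}^n_*(\mathcal C,\mathcal D)\to\mathrm{SymLin}^n(\mathcal C,\mathcal D)$ has a fully faithful left adjoint, with image $\mathrm{Homog}^n(\mathcal C,\mathcal D)$.*

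The hypothesis holds for differentiable $\mathcal D$, so this contains Lurie's classification, which is used in the proof. The next theorem gives an intrinsic criterion. For presentable $\mathcal D$, define

$$\Pi\colon\mathcal D\times\mathcal D\to\mathrm{Sp}\,\mathcal D,\qquad \Pi(a,b)=\Sigma^\infty(a\times b).$$

The target of $\Pi$ is stable, so its Taylor tower is the classical one.

**Theorem B.** *For a pointed presentable $\mathcal D$ and a fixed $n$, the following are equivalent.*

1. *$P_n\Pi$ is finitary.*
2. *For $\mathcal C=\mathcal S^{\rm fin}_*$, the category of finite pointed spaces, $P_n$ preserves binary products of reduced functors, and filtered colimits commute with binary products in $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$.*
3. *For every $\mathcal C$, the functor $P_n$ is left exact on $\mathrm{Fun}_*(\mathcal C,\mathcal D)$, and filtered colimits commute with finite limits in $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$.*

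*If they hold, then the conclusions of Theorem A hold for every $\mathcal C$, and $\mathrm{cr}_nP_nF$ is the multilinearization of $\mathrm{cr}_nF$ for every reduced $F$.*

**Corollary C.** *These conditions hold for all $n$ if filtered colimits commute with binary products in $\mathcal D$. For $n=1$ they hold for every pointed presentable $\mathcal D$.*

The corollary applies to pointed objects in any cartesian closed presentable ∞-category. In particular it applies to $E$-local pointed spaces for any homology theory $E$. These need not be differentiable (Example 6.2). Theorem 6.3 extends the Biedermann–Röndigs Quillen equivalence between multilinear and homogeneous functors to them.

Some hypothesis on the target is needed.

**Theorem D.** *There are a pointed presentable $\mathcal D$ and a $2$-homogeneous functor $\mathcal S^{\rm fin}_*\to\mathcal D$ which is not the loop object of any functor. For this $\mathcal D$ and $n=2$, each of the three conclusions of Theorem A fails.*

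As in [BR], the results concern reduced functors. The condition on $\Pi$ is necessary and sufficient for Theorem B(3). We do not claim that it is necessary for the classification alone.

The main idea, in §3, is that preservation of products forces left exactness for reduced polynomial functors. Thus $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ can be differentiable when $\mathcal D$ is not. In §4 we use this category as a new target.

## 2. Preliminaries

For a finite set $U$, write $J_UX=X*U$ for the join. The cube $U\mapsto X*U$, for $U\subset[n]=\{0,\dots,n\}$, is the strongly cocartesian cube generated by $n+1$ copies of $X\to0$. Each $J_U$ is right exact. Put

$$t\colon F\longrightarrow T_nF=\lim_{\emptyset\ne U\subset[n]}FJ_U.$$

The cross effect $\mathrm{cr}_kF(X_1,\dots,X_k)$ is the total fibre of the cube $S\mapsto F(\bigvee_{i\notin S}X_i)$. We write $\Delta$ for the diagonal $\mathcal C\to\mathcal C^k$.

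The following facts hold for any pointed target with finite limits.

* **(F1)** If $\mathcal X$ is a strongly cocartesian $(n+1)$-cube, then $F\mathcal X\to(T_nF)\mathcal X$ factors through a cartesian cube ([R]; [HA, 6.1.1.26]).
* **(F2)** A $k$-excisive functor is $(k+1)$-excisive. A multilinear functor $M$ of $k$ variables is $k$-excisive on $\mathcal C^k$, and $M\Delta$ is $k$-excisive. The functor $\mathrm{cr}_kF$ is multilinear if $F$ is $k$-excisive, and zero if $F$ is $(k-1)$-excisive [HA, 6.1.1.14, 6.1.3.4, 6.1.3.22].
* **(F3)** Categories of multilinear or symmetric multilinear functors are stable. Hence such functors lift uniquely through $\Omega^\infty\colon\mathrm{Sp}\,\mathcal D\to\mathcal D$ [HA, 1.4.2.16, 1.4.2.21].

For differentiable targets, we use Goodwillie's theorems in Lurie's form.

* **(G1)** $P_n=\operatorname{colim}_jT_n^j$. This functor is left exact and inverts $t$. If the target is an ∞-topos, the $n$-excisive functors form an ∞-topos [HA, §6.1.1].
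* **(G2)** For a pointed target there is a natural fibre sequence $P_nF\to P_{n-1}F\to RF$ for reduced $F$. Here $R$ is left exact and takes $n$-homogeneous values [HA, 6.1.2.4].
* **(G3)** For a pointed target, $\mathrm{cr}_n\colon\mathrm{Homog}^n\to\mathrm{SymLin}^n$ is an equivalence. For a stable target its inverse is $M\mapsto(M\Delta)_{h\Sigma_n}$ [HA, 6.1.4.7, 6.1.4.14].

We also apply these statements to large source categories, by passing to a larger universe. The next construction is essentially Pereira's.

**Lemma 2.1.** *Let $\mathcal D$ be admissible and $k\geq 0$. Then $P_k$ exists, preserves reduced functors, inverts $t\colon F\to T_kF$, and commutes with precomposition by right exact functors. If $t\colon F\to T_kF$ is an equivalence, then $F$ is $k$-excisive.*

*Proof.* Set $T^0F=F$ and $T^{\alpha+1}F=T_kT^\alpha F$, with transition map $t$, and take colimits at limit ordinals.

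Evaluate this chain on a strongly cocartesian $(k+1)$-cube. By (F1), we may insert a cartesian cube between each term and its successor. The inserted cubes form a cofinal $\kappa$-indexed chain, so the colimit is cartesian. Thus $T^\kappa F$ is $k$-excisive.

The Yoneda embedding of $\mathcal D$ is fully faithful and commutes with $T_k$. By (G1) for presheaves on $\mathcal D$, the functor $\mathrm{Map}(-,G)$ therefore inverts $t$ for every $k$-excisive $G$. It then inverts $F\to T^\kappa F$, so $P_k=T^\kappa$. The remaining claims follow from this formula. ∎

In particular, $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ has sequential colimits, given by applying $P_n$ to pointwise colimits. Right exact precomposition preserves them. The stable category $\mathrm{Sp}\,\mathcal D=\mathrm{Exc}^1_*(\mathcal S_*^{\rm fin},\mathcal D)$ thus has sequential colimits, and so is differentiable.

## 3. Products force left exactness

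In this section $\mathcal D$ is only assumed to be pointed with finite limits. Enlarge the universe so that $\mathcal D$ is small, and set

$$\mathcal P=\mathrm{Fun}(\mathcal D^{\rm op},\mathcal S),\qquad \mathcal T=\mathrm{Exc}^n(\mathcal C,\mathcal P).$$

By (G1), $\mathcal T$ is an ∞-topos. Write $Q_k$ for $k$-excisive approximation of $\mathcal P$-valued functors.

A functor $F\colon\mathcal C\to\mathcal P$ is *reduced* if $F(0)\simeq*$. It then has a unique base point, since $0$ is initial in $\mathcal C$. Let $\mathcal T_{\rm red}\subset\mathcal T$ be the full subcategory of reduced functors. It is closed under limits. Since $(Q_nF)(0)\simeq F(0)$, it is also closed under filtered colimits and geometric realizations. The Yoneda embedding identifies $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ with a full subcategory of $\mathcal T_{\rm red}$ closed under finite limits.

The first lemma is in the spirit of Arone–Dwyer–Lesh [ADL].

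**Lemma 3.1.** *For reduced $F\colon\mathcal C\to\mathcal P$ there is a natural tower $T_nF=Z_{n+1}\to\dots\to Z_2$ with*

$$Z_2\simeq\prod_{|U|=2}\Omega FJ_U,\qquad Z_k\simeq\mathrm{fib}\Big(Z_{k-1}\to\prod_{|U|=k}\Omega^{k-2}FJ_U\Big)\quad(k\ge3).$$

*Proof.* Put $Y_U=FJ_U$, and let $Z_k$ be the limit of the $Y_U$ over $1\le|U|\le k$. Since $F$ is reduced, $Y_{\{u\}}\simeq*$ and $Z_1\simeq*$.

For $|U|=k\ge2$, the poset $\partial U$ of proper nonempty subsets of $U$ has nerve $S^{k-2}$. Adjoining the maximal elements $U$ gives a pullback

$$Z_k\simeq Z_{k-1}\times_{\prod_U Y_U^{\,\partial U}}\prod_UY_U,$$

where the cotensors are unbased and $Y_U\to Y_U^{\partial U}$ is the diagonal.

Choose $u\in U$. Evaluation at $\{u\}$ is a retraction of this diagonal, with fibre $\Omega^{k-2}Y_U$. The composite $Z_{k-1}\to Y_U^{\partial U}\to Y_U$ factors through $Y_{\{u\}}\simeq*$. Hence $Z_{k-1}\to Y_U^{\partial U}$ lifts naturally to that fibre. The pullback of the diagonal to that fibre is $*$. This gives the second formula for every $k\ge2$, and the case $k=2$ is the first. ∎

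Call a full subcategory $\mathcal N\subset\mathcal T_{\rm red}$ *closed* if it is closed under equivalences, finite limits, and precomposition with every $J_U$. For example, $\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ is closed. For part (1) below, compare [ABFJ1, Appendix].

**Lemma 3.2.** *Let $F\in\mathcal T_{\rm red}$, and let $\mathcal N$ be closed.*

1. *The map $*\to F$ is an effective epimorphism in $\mathcal T$.*
2. *A square in $\mathcal T_{\rm red}$ is cartesian if it induces an equivalence on the fibres of its vertical maps. In particular, a map with trivial fibre is an equivalence.*
3. *If $\Omega F\in\mathcal N$, then $F\in\mathcal N$. If $F\to G\to H$ is a fibre sequence in $\mathcal T_{\rm red}$ with $F,H\in\mathcal N$, then $G\in\mathcal N$.*
4. *If $F$ is $k$-excisive, $1\le k\le n$, and $\mathrm{cr}_kF\simeq*$, then $F$ is $(k-1)$-excisive.*

*Proof.* (1) Let $F_0\subset F$ be the image of the base point in $\mathrm{Fun}(\mathcal C,\mathcal P)$. Then $\Omega F_0\simeq\Omega F$. Lemma 3.1 gives $T_nF_0\simeq T_nF$, so $Q_nF_0\simeq F$. The left exact localization $Q_n$ preserves the effective epimorphism $*\to F_0$.

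(2) Pullback along an effective epimorphism is conservative [HTT, 6.2.3.16]. Apply this to the gap map of the square, using (1).

(3) We have $F\simeq T_nF$, and Lemma 3.1 builds $T_nF$ by finite limits from the functors $(\Omega F)J_U$. This proves the first claim. The second follows because $\Omega G\simeq\mathrm{fib}(\Omega H\to F)$.

(4) The fibre of $F\to Q_{k-1}F$ is $k$-homogeneous and has trivial $k$-th cross effect. It is trivial by (G3) for pointed presheaves. Apply (2). ∎

The next proof adapts a bar construction argument familiar from the work of Bousfield and Farjoun on localizations of loop spaces; see [F].

**Proposition 3.3.** *Let $\mathcal N\subset\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ be closed.*

1. *If the inclusion $\mathcal N\subset\mathrm{Fun}_*(\mathcal C,\mathcal D)$ has a left adjoint that preserves binary products, then that left adjoint is left exact.*
2. *Let $I$ be filtered. If $\mathcal N$ has $I$-indexed colimits and they commute with binary products, then they commute with finite limits.*

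*Proof.* Call a map in $\mathcal T$ an *$\mathcal N$-equivalence* if $\mathrm{Map}(-,N)$ inverts it for every $N\in\mathcal N$. Such maps are closed under colimits.

In both cases we have a pointed category $\mathcal B$ with finite limits, a left exact functor $\Phi\colon\mathcal B\to\mathcal T_{\rm red}$, a functor $\Lambda\colon\mathcal B\to\mathcal N$ preserving finite products, and a natural $\mathcal N$-equivalence $\Phi\to\Lambda$:

* In (1), $\mathcal B=\mathrm{Fun}_*(\mathcal C,\mathcal D)$, $\Phi$ is the Yoneda embedding followed by $Q_n$, and $\Lambda$ is the left adjoint.
* In (2), $\mathcal B=\mathrm{Fun}(I,\mathcal N)$, and $\Phi$ and $\Lambda$ are the colimits in $\mathcal T$ and $\mathcal N$, respectively.

By Lemma 3.2(2), it suffices to show that $\Lambda$ preserves each fibre sequence $F\to G\to H$ in $\mathcal B$.

Let $U_\bullet$ be the Čech nerve of $*\to H$, and put $V_\bullet=G\times_HU_\bullet$. Thus $U_0=*$ and $V_0=F$. Because $U_0=*$, the groupoid conditions on $U_\bullet$ involve only products. The same is true of the condition that $V_\bullet\to U_\bullet$ be a cartesian transformation: it says that each vertex of $[k]$ induces $V_k\simeq V_0\times U_k$. Therefore $\Lambda U_\bullet$ is a groupoid object and $\Lambda V_\bullet\to\Lambda U_\bullet$ is cartesian.

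Form the realizations $H'=|\Lambda U_\bullet|$ and $G'=|\Lambda V_\bullet|$ in $\mathcal T$. Both are reduced. Effectivity of groupoids and descent [HTT, 6.1.0.6, 6.1.3.9] give $\Omega H'\simeq\Lambda U_1$ and a fibre sequence

$$\Lambda F\to G'\to H'.$$

Lemma 3.2(3) shows first that $H'\in\mathcal N$, and then that $G'\in\mathcal N$.

Since $\Phi$ is left exact, $\Phi U_\bullet$ is the Čech nerve of $*\to\Phi H$. Lemma 3.2(1) gives $|\Phi U_\bullet|\simeq\Phi H$, and universality of colimits gives $|\Phi V_\bullet|\simeq\Phi G$. Hence $\Phi H\to H'$ and $\Phi G\to G'$ are $\mathcal N$-equivalences.

By two-out-of-three, the augmentations $H'\to\Lambda H$ and $G'\to\Lambda G$ are $\mathcal N$-equivalences. They are maps between objects of $\mathcal N$, so they are equivalences. Thus $\Lambda F\to\Lambda G\to\Lambda H$ is a fibre sequence. ∎

## 4. Proof of Theorem A

Put $\mathcal E=\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$ and $\mathcal H=\mathrm{Homog}^n(\mathcal C,\mathcal D)$. By Proposition 3.3(2), $\mathcal E$ is differentiable.

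The category $\mathcal C$ is tensored over $\mathcal S_*^{\rm fin}$, and $K\wedge X$ is right exact in each variable. Define

$$(-)^\flat\colon\mathcal E\to\mathrm{Fun}_*(\mathcal S_*^{\rm fin},\mathcal E),\qquad F^\flat(K)=F(K\wedge-).$$

Each $F^\flat$ is $n$-excisive, and $F^\flat(S^0)=F$. The functor $(-)^\flat$ preserves finite limits, and it preserves sequential colimits by the remark after Lemma 2.1. The equivalence $(K*U)\wedge X\simeq(K\wedge X)*U$ gives $(T_kF)^\flat\simeq T_k(F^\flat)$, compatibly with $t$.

**Part (1).** For $F\in\mathcal E$, let $G=\operatorname{colim}_jT_{n-1}^jF$, with the colimit taken in $\mathcal E$. By (G1) for the target $\mathcal E$, we have $G^\flat\simeq P_{n-1}(F^\flat)$. So $G^\flat\to T_{n-1}G^\flat$ is an equivalence. Evaluation at $S^0$ shows that $G\to T_{n-1}G$ is an equivalence, so $G$ is $(n-1)$-excisive.

Mapping into a reduced $(n-1)$-excisive functor inverts $F\to G$. Consequently

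$$P_{n-1}F\simeq\operatorname{colim}^{\mathcal E}_jT_{n-1}^jF,\qquad (P_{n-1}F)^\flat\simeq P_{n-1}(F^\flat).$$

The first formula shows that $P_{n-1}$ is left exact on $\mathcal E$.

Apply (G2) to $F^\flat$ and evaluate at $S^0$. This gives a natural fibre sequence

$$F\to P_{n-1}F\to R_nF:=R(F^\flat)(S^0),$$

where $R_n\colon\mathcal E\to\mathcal E$ is left exact. Applying $P_{n-1}$ gives $\Omega P_{n-1}R_nF\simeq0$. By Lemma 3.2(2), $P_{n-1}R_nF\simeq0$, so $R_nF\in\mathcal H$. For an arbitrary reduced functor $F$, apply this construction to $P_nF$.

**Part (2).** By part (1), $\mathcal H$ is closed under finite limits in $\mathcal E$. On $\mathcal H$, the fibre sequence above gives $\Omega R_n\simeq\mathrm{id}$, and left exactness gives $R_n\Omega\simeq\Omega R_n$. So $\Omega$ is an autoequivalence of $\mathcal H$. Therefore $\mathcal H$ is stable [HA, 1.4.2.27], and $\Omega^\infty\colon\mathrm{Sp}\,\mathcal H\to\mathcal H$ is an equivalence.

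Interchanging variables identifies $\mathrm{Sp}(\mathrm{Exc}^k_*(\mathcal C,\mathcal D))$ with $\mathrm{Exc}^k_*(\mathcal C,\mathrm{Sp}\,\mathcal D)$. Both $P_{n-1}|_{\mathcal E}$ and its right adjoint are left exact, so they induce a levelwise adjunction on spectrum objects. Thus $P_{n-1}$ on $\mathrm{Exc}^n_*(\mathcal C,\mathrm{Sp}\,\mathcal D)$ is computed levelwise, and its kernel is $\mathrm{Sp}\,\mathcal H$.

This proves that the left side of $(*)$ is defined and is an equivalence. The top is an equivalence by (G3), because $\mathrm{Sp}\,\mathcal D$ is differentiable. The right side is an equivalence by (F3). Hence so is the bottom.

**Part (3).** Let $H\in\mathcal H$ and $G\in\mathcal E$. Then $\mathrm{Map}(H,P_{n-1}G)$ is contractible. Also $D_nG\in\mathcal H$ by (1), and $\mathrm{cr}_nD_nG\simeq\mathrm{cr}_nG$ by (F2). Part (2) gives

$$\mathrm{Map}(H,G)\simeq\mathrm{Map}(H,D_nG)\simeq\mathrm{Map}(\mathrm{cr}_nH,\mathrm{cr}_nG).$$

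So $\mathrm{SymLin}^n(\mathcal C,\mathcal D)\simeq\mathcal H\subset\mathcal E$ is left adjoint to $\mathrm{cr}_n$. ∎

## 5. Proof of Theorem B and Corollary C

Now $\mathcal D$ is presentable, and we put $\mathcal A=\mathrm{Sp}\,\mathcal D$. On $\mathcal A$-valued functors, $P_n$ commutes with pointwise colimits and takes finitary functors to finitary functors. Both claims follow from (G1).

### 5.1 Two lemmas on stable targets

The first lemma is a variant of [G, Lemma 3.2]. The second is a version of [AC, Proposition 3.1].

**Lemma 5.1.** *Let $H$ be an $\mathcal A$-valued functor on the category of diagrams $(Y\to Y_i)_{i\in[n]}$ in $\mathcal C$. Suppose $H$ vanishes whenever one of the arrows is an equivalence. Then $h(X)=H((X\to0)_{i\in[n]})$ satisfies $P_nh\simeq0$.*

*Proof.* For $U\subset[n]$, let

$$w_U(X)=\big(X*U\to X*(U\cup\{i\})\big)_{i\in[n]}.$$

There is a map $w_U(X)\to(X*U\to0)_{i}$, natural in $U$ and $X$, which is an equivalence for $U=\emptyset$. Hence $t\colon h\to T_nh$ factors through $\lim_{U\ne\emptyset}Hw_U$. This limit is zero, because the $i$-th arrow of $w_U(X)$ is an equivalence for $i\in U$. So $P_n(t)$ is both null and an equivalence. ∎

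**Lemma 5.2.**

1. *Let $\mathcal D'$ be pointed with finite colimits, $F\colon\mathcal C\to\mathcal D'$ reduced, and $G\colon\mathcal D'\to\mathcal A$ any functor. Then $P_n(GF)\simeq P_n((P_nG)F)$.*
2. *If $N\colon\mathcal C\times\mathcal C\to\mathcal A$ satisfies $P_n(N(-,X'))\simeq0$ for all $X'$, then $P_n(N\Delta)\simeq0$.*

*Proof.* (1) Let $H((Y\to Y_i)_i)$ be the total fibre of $G$ applied to the strongly cocartesian cube generated by the maps $FY\to FY_i$. Lemma 5.1 applies, and $h$ is the fibre of $GF\to(T_nG)F$. So this map is a $P_n$-equivalence. Apply the same argument to each $T_n^jG$ and pass to the colimit.

(2) Let $U\mapsto Y_U$ be the strongly cocartesian cube generated by $(Y\to Y_i)_i$, and let $H$ be the total fibre of $U\mapsto N(Y_U,Y)$. Lemma 5.1 shows that applying $T_n$ in the first variable of $N$ does not change $P_n(N\Delta)$. Iterate and pass to the colimit. ∎

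### 5.2 Stable equivalences and products

Consider the functor

$$\sigma\colon\mathrm{Fun}_*(\mathcal C,\mathcal D)\to\mathrm{Exc}^n_*(\mathcal C,\mathcal A),\qquad \sigma F=P_n(\Sigma^\infty F).$$

It is left adjoint to composition with $\Omega^\infty$. Let $W$ be the class of maps inverted by $\sigma$. Equivalently, $W$ consists of the maps inverted by $\mathrm{Map}(-,\Omega^\infty B)$ for every $B\in\mathrm{Exc}^n_*(\mathcal C,\mathcal A)$. In particular, $W$ contains the $P_n$-equivalences.

**Lemma 5.3.** *Suppose $P_n\Pi$ is finitary. Then $(F,F')\mapsto\sigma(F\times F')$ is finitary, and a product of two maps in $W$ lies in $W$.*

*Proof.* Regard $\mathbf F=(F,F')$ as a functor to $\mathcal D'=\mathcal D\times\mathcal D$. Lemma 5.2(1) gives

$$\sigma(F\times F')\simeq P_n((P_n\Pi)\mathbf F).$$

This proves the first claim.

For the second, let $\mathbf F\to\mathbf G$ have both components in $W$. Then $\Sigma^\infty\mathbf F\to\Sigma^\infty\mathbf G$ is a $P_n$-equivalence of functors to $\mathrm{Sp}\,\mathcal D'=\mathcal A\times\mathcal A$. Its cofibre $Z$ satisfies $P_nZ\simeq0$. By induction up the tower of $\Pi$, it suffices to show that $(D_k\Pi)\mathbf F\to(D_k\Pi)\mathbf G$ is a $P_n$-equivalence for $1\le k\le n$.

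The functors $P_k\Pi=P_kP_n\Pi$ are finitary. Hence the multilinear functor $\mathrm{cr}_kD_k\Pi$ is finitary in each variable. Since $\mathcal A$ is stable, it is also right exact in each variable, and so preserves all colimits in each variable.

Apply the universal property of $\Sigma^\infty$ [HA, 1.4.4.5] one variable at a time. It writes this functor as $M\circ(\Sigma^\infty)^{\times k}$, where $M\colon(\mathrm{Sp}\,\mathcal D')^k\to\mathcal A$ preserves colimits in each variable. By (G3), and because $P_n$ commutes with homotopy orbits, we are reduced to the map

$$M(\Sigma^\infty\mathbf F,\dots,\Sigma^\infty\mathbf F)\to M(\Sigma^\infty\mathbf G,\dots,\Sigma^\infty\mathbf G).$$

Change one entry at a time. Each step has cofibre $N\Delta$, where $N(X,X')$ is obtained by putting $Z(X)$ in one slot of $M$ and evaluating all the other entries at $X'$. Since $M$ is exact and finitary in that slot,

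$$P_n(N(-,X'))\simeq M(\dots,P_nZ,\dots)\simeq0.$$

Lemma 5.2(2) finishes the proof. ∎

### 5.3 Condition (1) implies condition (3)

By [HTT, 5.5.4.15–16], there is a localization $L\colon\mathrm{Fun}_*(\mathcal C,\mathcal D)\to\mathcal N$ onto the $W$-local objects, which inverts exactly $W$. We have $\mathcal N\subset\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$, and $\mathcal N$ contains $\Omega^\infty B$ for every $B\in\mathrm{Exc}^n_*(\mathcal C,\mathcal A)$.

*Step 1: $L$ is left exact.* Let $f\colon\mathcal C\to\mathcal C$ be right exact. Precomposition $f^*$ commutes with $\sigma$, so it preserves $W$. It also preserves limits and colimits, so it has a left adjoint $f_!$. Since $f^*\Omega^\infty B=\Omega^\infty(Bf)$, the functor $f_!$ preserves $W$. Hence $f^*$ preserves $\mathcal N$.

Thus $\mathcal N$ is closed in the sense of §3. By Lemma 5.3, the map $F\times F'\to LF\times LF'$ lies in $W$. Its target is local, so $L$ preserves binary products. Proposition 3.3(1) shows that $L$ is left exact.

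*Step 2: $L=P_n$.* Let $F$ be reduced and $n$-excisive, and let $K$ be the fibre of $F\to LF$. Then $K$ is $n$-excisive, and $LK\simeq0$ by Step 1.

Suppose $K$ is $k$-excisive for some $1\le k\le n$, and put $M=\mathrm{cr}_kK$. By (F2) and (F3), $M\Delta$ is $\Omega^\infty$ of a reduced $n$-excisive functor, so $M\Delta\in\mathcal N$.

On the other hand, $M\Delta$ is the total fibre of a cube with vertices $X\mapsto K(X^{\vee j})$. The functor $L$ kills each vertex, since right exact precomposition preserves $W$. Therefore

$$M\Delta\simeq L(M\Delta)\simeq0.$$

Now $M(X_1,\dots,X_k)$ is a retract of $(M\Delta)(X_1\vee\dots\vee X_k)$, so $M\simeq0$. By Lemma 3.2(4), $K$ is $(k-1)$-excisive.

Descending induction gives $K\simeq0$. By Lemma 3.2(2), $F\simeq LF$. Thus $\mathcal N=\mathrm{Exc}^n_*(\mathcal C,\mathcal D)$, and $P_n=L$ is left exact.

*Step 3: filtered colimits.* Let $F_i$ and $F'_i$ be filtered diagrams in $\mathcal N$. By Lemma 5.3, the comparison of pointwise colimits

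$$\operatorname{colim}(F_i\times F_i')\to\operatorname{colim}F_i\times\operatorname{colim}F_i'$$

lies in $W$. Applying $L$ shows that filtered colimits commute with binary products in $\mathcal N$. Proposition 3.3(2) completes the proof of (3).

### 5.4 The remaining assertions

Clearly (3) implies (2). Assume (2), and put $\mathcal E=\mathrm{Exc}^n_*(\mathcal S_*^{\rm fin},\mathcal D)$. For $a\in\mathcal D$, let $F_a(K)=K\wedge a$. The functor $(F_a,F_b)\colon\mathcal S_*^{\rm fin}\to\mathcal D\times\mathcal D$ is right exact. So Lemma 2.1 and (2) give

$$(P_n\Pi)(a,b)\simeq\sigma(F_a\times F_b)(S^0)\simeq\sigma(P_nF_a\times P_nF_b)(S^0).$$

The functor $a\mapsto P_nF_a$ from $\mathcal D$ to $\mathcal E$ preserves colimits. So do the left adjoint $\sigma|_{\mathcal E}$ and evaluation at $S^0$ on $\mathrm{Exc}^n_*(\mathcal S_*^{\rm fin},\mathcal A)$. The product on $\mathcal E$ is finitary by (2). This proves (1).

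Condition (3) contains the hypothesis of Theorem A. For the last assertion, recall that $\mathrm{cr}_nF$ is a finite limit of composites of $F$ with right exact functors $\mathcal C^n\to\mathcal C$. By (3) for the source $\mathcal C^n$, the map

$$\mathrm{cr}_nF\to\mathrm{cr}_nP_nF$$

is the $n$-excisive approximation on $\mathcal C^n$. By (F2), its target is multilinear and every multilinear functor is $n$-excisive. It is therefore the multilinearization. This proves Theorem B. ∎

*Proof of Corollary C.* If filtered colimits commute with binary products in $\mathcal D$, then $\Pi$ is finitary, and so is every $P_n\Pi$.

For any $\mathcal D$, the reduced excisive functor $P_1\Pi$ preserves finite coproducts. Since $(a,b)=(a,0)\vee(0,b)$, we get $P_1\Pi(a,b)\simeq\Sigma^\infty a\oplus\Sigma^\infty b$, which is finitary. ∎

## 6. Localized targets and Quillen equivalences

In this section $\mathcal D$ is pointed presentable, and filtered colimits commute with binary products in $\mathcal D$. Let $L\colon\mathcal D\to\mathcal D_L$ be an accessible localization that preserves binary products.

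Colimits in $\mathcal D_L$ are obtained by applying $L$, so $\mathcal D_L$ also satisfies the hypothesis of Corollary C. Write $P_n^L$ and $D_n^L$ for approximations and layers with target $\mathcal D_L$. Let $L^{\rm st}$ be left adjoint to the inclusion $\mathrm{Sp}\,\mathcal D_L\subset\mathrm{Sp}\,\mathcal D$.

**Proposition 6.1.** *The localization*

$$\lambda\colon\mathrm{Fun}_*(\mathcal C,\mathcal D)\to\mathrm{Exc}^n_*(\mathcal C,\mathcal D_L),\qquad \lambda F=P_n^L(LF),$$

*is left exact. If $M$ is the lift of $\mathrm{cr}_nP_nF$ to $\mathrm{Sp}\,\mathcal D$, then*

$$D_n^L(LF)(X)\simeq\Omega^\infty L^{\rm st}\big(M(X,\dots,X)_{h\Sigma_n}\big).$$

*Proof.* The functor $\lambda$ preserves binary products by Corollary C. It is left exact by Proposition 3.3(1).

As in §5.4, $\mathrm{cr}_n\lambda F$ is then the reflection of $\mathrm{cr}_nF$ into $\mathcal D_L$-valued multilinear functors. It is therefore also the reflection of $\mathrm{cr}_nP_nF$. Under (F3), this reflection is composition with the exact functor $L^{\rm st}$. The formula follows from Theorem A(2) and (G3). ∎

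**Example 6.2.** Every accessible localization of spaces preserves finite products. Indeed, if $Z$ is local, then $\mathrm{Map}(X,Z)$ is a limit of copies of $Z$ and is local. The results above therefore apply to the induced localization of pointed spaces. For reduced $F\colon\mathcal S^{\rm fin}_*\to\mathcal S_*$ with classical derivatives $\partial_nF$, we obtain

$$D_n^L(LF)(X)\simeq\Omega^\infty L^{\rm st}\big((\partial_nF\wedge X^{\wedge n})_{h\Sigma_n}\big).$$

These targets need not be differentiable. In $H\mathbb F_p$-local pointed spaces, the colimit of the spaces $K(\mathbb Z/p^k,1)$ is the $p$-completion of $K(\mathbb Z/p^\infty,1)$, which is $K(\mathbb Z_p,2)$ [BK, Chapter VI]. Its loop space is $K(\mathbb Z_p,1)$. The colimit of the loop spaces is the discrete space $\mathbb Z/p^\infty$. So this target is outside the classification theorems of [BR], [P] and [HA].

We now lift the bottom row of $(*)$ to model categories. Let $\mathbf D$ be a proper combinatorial pointed simplicial model category presenting $\mathcal D$. Let $\mathbf C$ be a small category enriched in pointed Kan complexes, with a zero object and finite enriched coproducts, whose coherent nerve is $\mathcal C$. For example, take pointed simplicial sets and finite pointed CW complexes. No properness assumption is made on the localization of $\mathbf D$.

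We use the categories of pointed simplicial functors and the adjunction of [BR, §3.2],

$$\mathcal L_n\colon\mathrm{Fun}(\Sigma_n\wr\mathbf C^{\wedge n},\mathbf D)\rightleftarrows\mathrm{Fun}(\mathbf C,\mathbf D)\colon\mathrm{cr}_n,$$

where $\mathcal L_nM=(M\Delta)_{\Sigma_n}$ and $\mathrm{cr}_n$ is the strict cross effect. By [BR, §3.3], the right side has a proper, cofibrantly generated simplicial *cross effect model structure* with objectwise weak equivalences. With the projective structure on the left, the adjunction is Quillen, and its right derived functor is the homotopy cross effect. This part of [BR] uses no hypothesis on filtered colimits.

**Theorem 6.3.** *The projective structure has a left Bousfield localization presenting $\mathrm{SymLin}^n(\mathcal C,\mathcal D_L)$. The cross effect structure has a proper left Bousfield localization presenting $\mathrm{Exc}^n_*(\mathcal C,\mathcal D_L)$. The latter has a right Bousfield localization presenting $\mathrm{Homog}^n(\mathcal C,\mathcal D_L)$. The pair $(\mathcal L_n,\mathrm{cr}_n)$ is a Quillen equivalence between the multilinear and homogeneous structures.*

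*Proof.* We first identify the unlocalized homotopy theories. Unpointed simplicial functors on $\Sigma_n\wr\mathbf C^{\times n}$ present all symmetric functors $\mathcal C^n\to\mathcal D$ [HTT, 4.2.4.4]. The pointed functors on $\Sigma_n\wr\mathbf C^{\wedge n}$ are those which are strictly zero whenever an entry is zero. Their inclusion is right Quillen, and it preserves and detects weak equivalences.

Its left adjoint takes the strict total cofibre of the cube obtained by replacing entries by zero. For a projectively cofibrant functor this cube is projectively cofibrant, by the pushout product axiom applied to the generating cofibrations. So the total cofibre is a homotopy total cofibre. The derived unit is therefore an equivalence exactly on the functors that are reduced in each variable up to equivalence. Thus the left side presents these functors. The case $n=1$ shows that the right side presents $\mathrm{Fun}_*(\mathcal C,\mathcal D)$.

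Both sides are left proper and combinatorial, so the two left Bousfield localizations exist [HTT, §A.3.7]. The Quillen adjunction descends, because the homotopy cross effect takes local objects to local objects.

A pullback along a local fibration in $\mathrm{Fun}(\mathbf C,\mathbf D)$ is an objectwise homotopy pullback. By Proposition 6.1, $\lambda$ preserves it. Hence local equivalences are stable under such pullbacks, and the localized structure is right proper.

We may therefore right localize it at any set of objects [CI, Theorem 2.6]. Choose a set of cofibrant objects $M_\alpha$ whose mapping spaces detect equivalences in the multilinear structure, and localize at the objects $\mathcal L_nM_\alpha$. The new weak equivalences are exactly the maps inverted by the right derived functor of $\mathrm{cr}_n$.

Consequently $\mathrm{cr}_n$ remains right Quillen [H, §3.3], and its derived functor is now conservative. Fibrant replacements are unchanged, so the derived unit is an equivalence by Theorem A(3) for $\mathcal D_L$. The adjunction is therefore a Quillen equivalence. Theorem A(3) also identifies the colocal objects with the $n$-homogeneous functors. ∎

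## 7. Proof of Theorem D

Let $\mathcal V$ be the derived ∞-category of $\mathbb F_2$. Define accessible endofunctors

$$\varphi(V)=\prod_{m\ge0}\Sigma^{-m}V,\qquad \Gamma(V)=\varphi(V)\otimes\varphi(V).$$

The functor $\varphi$ is exact. The comparison map

$$\Gamma(\Omega V)\simeq\Omega^2\Gamma(V)\longrightarrow\Omega\Gamma(V)\tag{7.1}$$

is induced by the diagonal $S^1\to S^1\wedge S^1$, so it is naturally null.

Let $\mathcal D$ be the ∞-category of triples $(V,W,\beta\colon\Gamma V\to W)$. Its mapping spaces are

$$\mathrm{Map}(V,V')\times_{\mathrm{Map}(\Gamma V,W')}\mathrm{Map}(W,W').\tag{7.2}$$

It is pointed, and its limits are computed componentwise. It is accessible by [HTT, 5.4.6.6]. The colimit of a diagram $(V_i,W_i)$ has first component $V=\operatorname{colim}V_i$ and second component

$$\Gamma V\sqcup_{\operatorname{colim}\Gamma V_i}\operatorname{colim}W_i.$$

So $\mathcal D$ is presentable. A functor to $\mathcal D$ is $k$-excisive exactly when both components are. Formula (7.2) also computes spaces of natural transformations.

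Take $\mathcal C=\mathcal S^{\rm fin}_*$, and let $B$ be the $2$-homogeneous functor

$$B(X)=\tilde C_*(X\wedge X;\mathbb F_2)_{h\Sigma_2}.$$

Define $F=(B,\ P_2(\Gamma B),\ \beta)$, where $\beta\colon\Gamma B\to P_2(\Gamma B)$ is the unit.

**$F$ is $2$-homogeneous.** It is reduced and $2$-excisive. For any $2$-excisive $G=(V,W,\gamma)$, formula (7.2) gives

$$\mathrm{Map}(F,G)\simeq\mathrm{Map}(B,V).\tag{7.3}$$

If $G$ is $1$-excisive, this space is contractible because $P_1B\simeq0$. Hence $P_1F\simeq0$.

**$\mathrm{cr}_2P_2(\Gamma B)$ is nonzero.** Put $\psi=\varphi B$. The functor $\psi(X)\otimes\psi(Y)$ is reduced in each variable and is a retract of $\Gamma B(X\vee Y)$. It is therefore a retract of $\mathrm{cr}_2(\Gamma B)(X,Y)$. Multilinearize, using the last assertion of Theorem B for the stable target $\mathcal V$. This shows that $P_1\psi(X)\otimes P_1\psi(Y)$ is a retract of $\mathrm{cr}_2P_2(\Gamma B)(X,Y)$. Since $\mathbb F_2$ is a field, it suffices to prove $P_1\psi(S^0)\not\simeq0$.

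We have $P_1\psi(S^0)=\operatorname{colim}_j\varphi(B_j)$, where $B_j=\Omega^jB(S^j)$. If $\tau$ is the sign representation, then $S^j\wedge S^j=S^{j+j\tau}$. Thus

$$B_j\simeq\tilde C_*\big((S^{j\tau})_{h\Sigma_2}\big)\simeq\tilde C_*(\mathbb{RP}^\infty/\mathbb{RP}^{j-1}).$$

The transition maps are induced by $S^{j\tau}\subset S^{(j+1)\tau}$, and so by the collapse maps of stunted projective spaces. Therefore $\pi_0\varphi(B_j)=\prod_{m\ge j}\mathbb F_2$, with the projections as transition maps. We obtain

$$\pi_0P_1\psi(S^0)\cong\Big(\prod_{m\ge0}\mathbb F_2\Big)\Big/\Big(\bigoplus_{m\ge0}\mathbb F_2\Big)\ne0.$$

**$F$ is not a loop object.** The map $\beta$ is a $P_2$-equivalence with nonzero $2$-excisive target, so it is not null. But the structure map of any loop object $\Omega G$ factors through (7.1), and is null.

It follows that $F\to P_1F\simeq0$ is not a principal fibration, so conclusion (1) of Theorem A fails. It also follows that $F$ is not in the image of $\Omega^\infty$, so conclusion (2) fails.

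In fact the bottom row of $(*)$ is not an equivalence. By Corollary C, $P_1$ is left exact, so $\mathrm{Homog}^2(\mathcal C,\mathcal D)$ is closed under pointwise loops. Since $F$ is not a loop object, this category is not stable, whereas $\mathrm{SymLin}^2(\mathcal C,\mathcal D)$ is.

**The left adjoint of $\mathrm{cr}_2$ is not fully faithful.** Let $M=\mathrm{cr}_2B$, and consider $(M,0,0)\in\mathrm{SymLin}^2(\mathcal C,\mathcal D)$. By (7.1), the linearization of $\Gamma M$ in its first variable is zero. For reduced $2$-excisive $G=(V,W,\gamma)$, the space $\mathrm{Map}(\Gamma M,\mathrm{cr}_2W)$ is therefore contractible. Using (7.2), Theorem A(3) for $\mathcal V$, and (7.3), we get

$$\mathrm{Map}((M,0,0),\mathrm{cr}_2G)\simeq\mathrm{Map}(M,\mathrm{cr}_2V)\simeq\mathrm{Map}(B,V)\simeq\mathrm{Map}(F,G).$$

So the left adjoint sends $(M,0,0)$ to $F$. The second component of $\mathrm{cr}_2F$ is nonzero, so the unit is not an equivalence. Conclusion (3) fails as well. ∎

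## References

* [ABFJ1] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Goodwillie's calculus of functors and higher topos theory*, J. Topol. 11 (2018); arXiv:1703.09632.
* [ABFJ2] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left exact monoidal localizations from tidy maps*, arXiv:2606.04263.
* [AC] G. Arone, M. Ching, *Operads and chain rules for the calculus of functors*, Astérisque 338 (2011).
* [ADL] G. Arone, W. Dwyer, K. Lesh, *Loop structures in Taylor towers*, Algebr. Geom. Topol. 8 (2008).
* [BB1] M. Blans, T. Blom, *On the chain rule in Goodwillie calculus*, arXiv:2410.20504.
* [BB2] M. Blans, T. Blom, *The product rule in Goodwillie calculus*, arXiv:2608.25682.
* [BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, 1972.
* [BR] G. Biedermann, O. Röndigs, *Calculus of functors and model categories II*, Algebr. Geom. Topol. 14 (2014).
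* [CI] J. D. Christensen, D. Isaksen, *Duality and pro-spectra*, Algebr. Geom. Topol. 4 (2004).
* [F] E. Dror Farjoun, *Cellular spaces, null spaces and homotopy localization*, Lecture Notes in Math. 1622, 1996.
* [G] T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003), 645–711.
* [H] P. Hirschhorn, *Model categories and their localizations*, AMS, 2003.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [P] L. A. Pereira, *A general context for Goodwillie calculus*, arXiv:1301.2832.
* [R] C. Rezk, *A streamlined proof of Goodwillie's $n$-excisive approximation*, Algebr. Geom. Topol. 13 (2013).
* [T] N. Taggart, *The localization of orthogonal calculus with respect to homology*, arXiv:2109.13806.
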